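\documentclass{amsart}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\d{{\rm d}}
\def\deg{{\rm deg\,}}

\begin{document}

\title{\bf On centers of the polynomial Abel equation which do not come from compositions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\markboth{}{}

\section{Introduction.}

The polynomial moment problem, solved for Chebyshev polynomials in \cite{pa}, was put forward by M. Briskin, J.-P. Francoise and Y. Yomdin \cite{bfy} as a first approximation to the following ``center problem'': {\it given distinct $a,b\in\C,$ find all polynomials $p(z),q(z)$ for which every solution of the Abel equation}
$$y'=p(z)y^2+q(z)y^3 \eqno(1)$$
{\it with sufficiently small $y(a)$ satisfies $y(b)=y(a).$} More generally, we call a finite subset of $\C$ a {\it center set} of (1) if every small solution takes the same value at all its points (cf. \cite{bfy}, \cite{by}).

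Let $P(z),Q(z)$ be antiderivatives of $p(z),q(z).$ The pair $\{a,b\}$ is a center set whenever the ``composition condition'' holds, that is, whenever
$$P(z)=\tilde P(W(z)),\ \ \ Q(z)=\tilde Q(W(z)),\ \ \ W(a)=W(b) \eqno(2)$$
for some polynomials $\tilde P,\tilde Q,W.$ The reason is that small solutions are then single-valued functions of $W(z).$ The ``composition conjecture'' asserted that there are no other centers, and much evidence supported it. For the moment problem every solution is a sum of solutions of type (2) (see \cite{c}, \cite{pa} for special cases and \cite{pm} in general). For real equations (2) is equivalent to the existence of a parametric center \cite{pp}. For fixed $Q$ the set of centers violating (2) has small dimension (\cite{bry}, \cite{bpy}).

The conjecture was disproved by J. Gin\'e, M. Grau and X. Santallusia \cite{ggs}, who found an example with $\deg P=5,$ $\deg Q=10$ and a rational first integral. L. Gavrilov \cite{g} included this example in a series of centers having a Darboux first integral, by which we mean one of the form $e^{g_0}\prod g_i^{\alpha_i}$ with rational functions $g_i.$ As far as we know, all counterexamples in the literature have such an integral. It is therefore natural to ask whether the conjecture can be saved by excluding some degrees, or some isolated equations, or the integrable equations, or by requiring the center set to have more than two points.

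In this paper we show that none of these four amendments is enough. Substituting a polynomial for $z$ in a counterexample gives new ones for free, so we consider only {\it primitive} equations, those for which $P$ and $Q$ are not polynomials in a common $W$ with $\deg W>1.$ A primitive equation never satisfies (2). Two equations are called {\it equivalent} if they differ by an affine change of $z$ and a rescaling of $y.$

\vskip 0.2cm

\noindent{\bf Theorem 1.} {\it For every $n\geq 5$ there is a primitive equation {\rm (1)} with $\deg P=n,$ $\deg Q=2n$ which has a center set of $[(n-1)/2]$ points.

Furthermore, if $n=er+1$ with integers $e,r\geq 2,$ then there is a family of primitive equations of these degrees, depending on a parameter $c\in\C\setminus\Q,$ each of which has a center set of $r$ points and no Darboux first integral. Each equivalence class contains only finitely many members of this family.}

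\vskip 0.2cm

The equations are explicit. They have the form
$$p=\big(z(z-1)\rho'\big)'+\frac{((z-1)\rho)'(z\rho)'}{\rho},\ \ \ \
q=\frac{z(z-1)\rho'((z-1)\rho)'(z\rho)'}{\rho}, \eqno(3)$$
and the center set consists of the roots of the polynomial $\rho(z).$ For the family in the second part, $\rho$ is the $e$-th power of the Jacobi polynomial ${}_2F_1(-r,1/e;c;z).$

These equations still have a Liouvillian first integral. The next ones have no comparable structure. Call (1) {\it transversely projective} if the complement of some algebraic curve in $\C^2$ is covered by open sets carrying first integrals which are submersions to $\P^1$ and are related on overlaps by M\"obius transformations. This class contains the rational pull-backs of Riccati equations and, by Singer's theorem \cite{s}, all equations with a Liouvillian first integral.

\vskip 0.2cm

\noindent{\bf Theorem 2.} {\it Let $k,m\geq 2$ be integers and $\lambda\in\C.$ Set $n=2k+2m-1,$ $\mu=nz^2-2k+1,$ and
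$$f=z^{2k-1}(z^2-1)^{m-1}\Big(\frac{n-1}{2}z^2+\lambda z-k\Big),$$
$$h=z^{2k-2}(z^2-1)^{m-2}\Big(\frac{\mu^2}{2}+\lambda z\mu-2mz^2\Big).$$
Then equation {\rm (1)} with $p=-f'-h,$ $q=fh$ is primitive, satisfies $\deg P=n,$ $\deg Q=2n,$ and has the center set $\{-1,1\}.$

Assume in addition that $\lambda$ is transcendental, or that $\lambda$ is a non-zero rational number for which neither $\lambda^2+4m$ nor $\lambda^2+2k(n-1)$ is a square in $\Q.$ Then this equation is not transversely projective. In particular, it has no Liouvillian first integral.}

\vskip 0.2cm

Thus in each odd degree $n\geq 7$ there is a curve of primitive centers whose members, with countably many exceptions, are not transversely projective. For instance, taking $k=m=\lambda=2$ we get a real example on the segment $[-1,1]$:
$$f=z^3(z^2-1)(3z^2+2z-2),\ \ \ \ h=\frac{z^2}{2}(49z^4+28z^3-50z^2-12z+9).$$

The centers in Theorem 2 are produced by a substitution which resembles (2), except that the polynomial $W(z)$ is replaced by a rational function of both $z$ and $y.$ This is in the spirit of the rational reversibility of plane vector fields introduced in \cite{z}. In Theorem 1, as in \cite{ggs}, we detect the center by restricting a first integral to vertical lines. Abel equations integrated by means of several known solutions are studied in \cite{gs}. Formula (3) was suggested by the hypergeometric solutions of the sixth Painlev\'e equation \cite{o}, although the proof does not use them.

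We do not obtain a description of all centers. Each of our examples has $\deg Q=2\deg P,$ and $q$ vanishes on its center set. We do not decide whether the composition conjecture is true when $\deg Q\neq 2\deg P,$ or when $q(a)q(b)\neq 0.$

\section{Proofs.}

\subsection{Reduction.}
In the variable $u=1/y$ equation (1) reads
$$u'=-p-q/u,\ \ \ {\rm or}\ \ \ \omega=u\,\d u+(pu+q)\,\d z=0. \eqno(4)$$
Fix a point $a,$ and let $H(z,u)$ be the value at $a$ of the solution passing through $(z,u).$ For $z$ in any given disc containing $a$ and for large $|u|$ we have
$$H(z,u)=u+H_0(z)+H_1(z)u^{-1}+\dots,$$
and $H$ is the only first integral of this form with $H(a,u)=u.$ The relation $uH_z=(pu+q)H_u$ determines the $H_j$ one after another and shows that they are polynomials. A set containing $a$ is a center set exactly when $H(b,u)\equiv u$ for each of its points $b.$

Suppose that $P=\tilde P(W)$ and $Q=\tilde Q(W).$ Applying the same construction to $\tilde P,\tilde Q$ and the point $W(a),$ and using uniqueness, we see that then all the $H_j$ belong to $\C[W].$

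We also need two local facts about a zero of a holomorphic plane vector field at which both eigenvalues are non-zero.

(i) {\it If the ratio of the eigenvalues is not a positive rational number, then exactly two invariant analytic branches pass through the point, and they are smooth and transversal} (see \cite{b}, Chapter 1).

(ii) {\it If the ratio is not rational, then there is no non-constant meromorphic first integral near the point.} Indeed, after subtracting a constant we may assume that the homogeneous part of lowest degree of such an integral is a non-constant rational function. It is a first integral of the linear part of the field, which forces the ratio to be rational.

\subsection{Equations with three polynomial solutions.}
Let $\rho$ be a polynomial of degree $n-1\geq 1$ all of whose non-zero roots are multiple. Then formulas (3) define polynomials, and comparing leading terms gives $\deg P=n,$ $\deg Q=2n.$ Set $T=z(z-1)$ and
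$$u_0=-z((z-1)\rho)',\ \ \ \ u_1=-(z-1)(z\rho)',\ \ \ \ u_2=-T\rho'.$$
These three polynomials vanish at every root of $\rho,$ and
$$u_1-u_0=\rho,\ \ \ \ u_2-u_0=z\rho,\ \ \ \ q=-\frac{u_0u_1u_2}{T\rho},\ \ \ \ p=-u_2'-\frac{q}{u_2}.\eqno(5)$$
It follows that $(u_i-u_0)'=q(u_i-u_0)/(u_0u_i)$ for $i=1,2.$ Hence $-u_i'-q/u_i$ does not depend on $i,$ and $u_0,u_1,u_2$ are solutions of (4).

\vskip 0.2cm

\noindent{\bf Lemma.} {\it Suppose that for some integer $e\geq 2$ and some $A,C\in\C$ the function $\Phi=\rho^{1/e}$ satisfies the hypergeometric equation
$$z(z-1)\Phi''+\Big(\big(A+\frac1e+1\big)z-C\Big)\Phi'+\frac{A}{e}\,\Phi=0.\eqno(6)$$
Then the roots of $\rho$ form a center set of the equation defined by {\rm (3)}. If the numbers
$$\nu_0=1+A-C,\ \ \ \ \nu_1=C-\frac1e,\ \ \ \ \nu_2=1-A$$
are distinct and non-zero, then this equation is primitive.}

\vskip 0.2cm

\noindent{\it Proof.} Put $M=\prod_i(u-u_i)^{-\nu_i}$ and $\nu=\nu_0+\nu_1+\nu_2=2-1/e.$ We first check that the form $M\omega$ is closed. For the vector field $X=u\,\partial_z-(pu+q)\,\partial_u$ we have
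$$\d(M\omega)=(XM-pM)\,\d z\wedge\d u,\ \ \ \ X(u-u_i)=\frac{q}{u_i}(u-u_i).$$
So we must show that $p=-\sum_i\nu_iq/u_i.$ With $S=T\rho'^2/\rho,$ formulas (3) and (5) give
$$p=T\rho''+2(2z-1)\rho'+\rho+S,$$
$$-\frac{q}{u_0}=(z-1)\rho'+S,\ \ \ \ -\frac{q}{u_1}=z\rho'+S,\ \ \ \ -\frac{q}{u_2}=\rho+(2z-1)\rho'+S.$$
The required equality therefore reads
$$T\rho''+\Big(\frac1e-1\Big)S+\Big(\big(A+\frac1e+1\big)z-C\Big)\rho'+A\rho=0,$$
and this is (6) multiplied by $e\Phi^{e-1}.$

For large $|u|$ write $M=u^{-\nu}\sum_{j\geq 0}M_j(z)u^{-j},$ where $M_0=1,$ and set
$$F(z,u)=\sum_{j\geq 0}\frac{M_j(z)}{1/e-j}\,u^{1/e-j}.$$
Then $F_u=Mu.$ Since $M\omega$ is closed, $F_z-M(pu+q)$ does not depend on $u.$ On the other hand, its expansion contains only non-integer powers of $u.$ Hence it vanishes, $\d F=M\omega,$ and $(F/e)^e=u+O(1)$ is a single-valued first integral.

At a root of $\rho$ all the $u_i$ vanish, so that $M=u^{-\nu}$ and $(F/e)^e=u.$ By 2.1 the roots of $\rho$ form a center set, and $(F/e)^e$ is the integral $H$ attached to any one of them.

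Now let $P,Q\in\C[W].$ By 2.1 the coefficients of $H$ lie in $\C[W].$ Therefore so do the coefficients of $F=eH^{1/e},$ of $M=F_u/u,$ and of the expansion at $u=\infty$ of
$$\frac{M_u}{M}=-\sum_{i=0}^2\frac{\nu_i}{u-u_i}.$$
Any automorphism of the algebraic closure of $\C(W)$ over $\C(W)$ thus fixes this rational function of $u,$ and so permutes its poles preserving the residues. If the $\nu_i$ are distinct and non-zero, it fixes each $u_i.$ Then $z=(u_2-u_0)/(u_1-u_0)$ belongs to $\C(W),$ that is, $\deg W=1.$ \qed

\subsection{Proof of Theorem 1.}
We use two kinds of solutions of (6). Both involve a polynomial $J={}_2F_1(-r,\theta;c;z)$ such that none of $\theta,$ $c,$ $c-\theta$ is a non-positive integer. Such a polynomial has degree $r,$ and $J(0)=1,$ $J(1)=(c-\theta)_r/(c)_r\neq 0.$ Its roots are simple, because it solves a second order linear equation whose only finite singular points are $0$ and $1.$

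Suppose first that $n=er+1$ with $e,r\geq 2,$ and let $c\notin\Q.$ Take $A=-r,$ $C=c,$ and
$$\rho=J^e,\ \ \ \ J={}_2F_1(-r,1/e;c;z).$$
The numbers $(\nu_0,\nu_1,\nu_2)=(1-r-c,\ c-1/e,\ r+1)$ are distinct and non-zero. By the lemma the equation is primitive and has a center set of $r$ points.

Since $\rho(0)=1$ and $\rho'(0)=-r/c,$ we have
$$q(0)=0,\ \ \ \ q'(0)=\frac rc\Big(1+\frac rc\Big),\ \ \ \ p(0)=1+\frac{2r}{c}.$$
The finite set of values of $p^2/q'$ at the simple zeros of $q$ is the same for equivalent equations. It contains $(c+2r)^2/(r(c+r)),$ which is a non-constant function of $c.$ Hence an equivalence class contains only finitely many members of the family. The same formulas show that the field $X$ has eigenvalues $-r/c$ and $-1-r/c$ at the origin. By (ii), it has no rational first integral.

Assume that there is a Darboux first integral. Its logarithmic differential is a closed form $g\omega$ with rational $g\neq 0.$ Then $G=M/g$ is a first integral, and it is non-constant since $\nu_0$ is irrational. The rational closed form $\d G/G$ equals $\chi g\omega,$ where $\chi\neq 0$ is a rational first integral and hence a constant. Thus $\d G=\chi M\omega.$ For generic $z$ the function $R=1/(\chi g),$ rational in $u,$ therefore satisfies
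$$R_u-R\sum_{i=0}^2\frac{\nu_i}{u-u_i}=u.$$
No $\nu_i$ is a non-positive integer, so $R$ has no finite poles and vanishes at $u_0,u_1,u_2.$ Thus $R$ is a polynomial of degree at least $3.$ As $\nu$ is not an integer, the left-hand side has degree $\deg R-1\geq 2,$ a contradiction. This proves the second part of the theorem. The choice $e=2$ gives the first part for odd $n.$

For even $n,$ let $\alpha,r\geq 1$ be integers and take $A=-r-\alpha/e,$ $C=1-\alpha/e.$ The standard solution $z^{1-C}\,{}_2F_1(A+1-C,\,1/e+1-C;\,2-C;\,z)$ of (6) leads to
$$\rho=z^{\alpha}J^e,\ \ \ \ J={}_2F_1\Big(-r,\frac{\alpha+1}{e};1+\frac{\alpha}{e};z\Big).$$
Here $n=\alpha+er+1,$ the polynomial $\rho$ has $r+1$ distinct roots, and
$$(\nu_0,\nu_1,\nu_2)=\Big(-r,\ 1-\frac{\alpha+1}{e},\ 1+r+\frac{\alpha}{e}\Big).$$
For even $n\geq 8$ choose $e=2,$ $\alpha=3,$ $r=n/2-2,$ which gives the triple $(-r,-1,r+5/2)$ with $r\geq 2.$ For $n=6$ choose $e=4,$ $\alpha=r=1,$ which gives $(-1,1/2,9/4).$ In both cases the lemma yields a primitive equation with a center set of $n/2-1$ points. \qed

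\subsection{A symmetric vector field and its quotient.}
From now on we use the notation of Theorem 2, and we set
$$\gamma=z(z^2-1),\ \ \ \ \beta=\frac{\mu}{2}-z^2+\lambda z,\ \ \ \ \rho=z^{2k-1}(z^2-1)^{m-1},$$
$$\kappa=\beta+\frac{z^2-1}{2}=\frac{n-1}{2}z^2+\lambda z-k.$$
Then $f=\rho\kappa$ and $h=\rho\,(\beta\mu+nz\gamma)/\gamma.$ On the plane with coordinates $(z,w)$ consider the vector field
$$\dot z=\gamma(z)+(z+w)\beta(z),\ \ \ \ \dot w=\gamma(w)+(z+w)\beta(w).\eqno(7)$$
Put $s=z+w,$ $\phi=-zw,$ and $L=\lambda s+ns^2/2.$ Adding and subtracting the equations (7), we obtain
$$\dot s=s\big((n+1)\phi-2k+L\big),\ \ \ \ \dot z-\dot w=(z-w)(\phi-1+L).\eqno(8)$$

We claim that {\it the birational substitution
$$u=\rho\Big(\frac{\gamma}{s}+\beta\Big)=\frac{\rho\,\dot z}{s}\eqno(9)$$
takes the trajectories of {\rm (7)} to the solutions of {\rm (4)}.} Indeed,
$$u-f=\rho\,(z^2-1)\frac{z-w}{2s},$$
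and the logarithmic derivative of $\rho\,(z^2-1)$ is $\mu/\gamma.$ Using (8) and $\phi=z^2-zs,$ we find that the derivative of $\log(u-f)$ along the field (7) is
$$\frac{\mu}{\gamma}(\gamma+s\beta)+2k-1-n\phi=\frac{s}{\gamma}(\beta\mu+nz\gamma)=\frac{h\,\dot z}{u}.$$
Thus $u'=f'+h-fh/u,$ as claimed.

The field (7) is invariant under the interchange of $z$ and $w,$ so it descends to the $(\phi,s)$-plane. Writing $\delta=(z-w)^2=s^2+4\phi,$ we get from (8) the quotient field
$$\dot s=s\big((n+1)\phi-2k+L\big),\ \ \ \ \dot\delta=2\delta(\phi-1+L).\eqno(10)$$
For this field
$$\dot\phi=2\phi(\phi-1)+2\lambda\phi s+\frac12(n\phi+2k-1)s^2.\eqno(11)$$

\subsection{Proof of the first part of Theorem 2.}
Introduce a variable $Y$ by $s=g(\phi)Y,$ where $g=\phi^k(\phi-1)^m.$ Then (11) becomes $\dot\phi=2\phi(\phi-1)(1+YE),$ where
$$E=\frac12\phi^{k-1}(\phi-1)^{m-1}\Big(2\lambda\phi+\frac12(n\phi+2k-1)gY\Big).$$
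Since $g'/g=((n+1)\phi-2k)/(2\phi(\phi-1)),$ we also have
$$\dot Y/Y=L-\big((n+1)\phi-2k\big)YE.$$
Both $L$ and $YE$ are divisible by $Y\phi(\phi-1).$ Hence the trajectories of (10) satisfy an equation
$$\frac{\d Y}{\d\phi}=\frac{Y^2R(\phi,Y)}{1+YE(\phi,Y)}\eqno(12)$$
with polynomials $R$ and $E.$ In particular, every solution of (12) with sufficiently small $Y(1)$ is holomorphic in the disc $|\phi|<2.$

Now express $\phi$ and $Y$ through $z$ and $y.$ By (9) we have $s=\gamma\rho\,t,$ where $t=y/(1-\rho\beta y).$ Consequently
$$\phi=z^2\big(1-(z^2-1)\rho\,t\big),\ \ \ \ \phi-1=(z^2-1)(1-z^2\rho\,t),$$
$$Y=\frac{t}{\big(1-(z^2-1)\rho\,t\big)^k\,(1-z^2\rho\,t)^m}.$$
These functions are holomorphic near the line $y=0.$ Since $\rho(\pm1)=0,$ at $z=\pm1$ they reduce to $\phi=1,$ $Y=y.$

Let $y(z),$ $-1\leq z\leq 1,$ be a small solution of (1). Its image is a path which lies over the disc $|\phi|<2$ and satisfies (12) in differential form. This is clear for $z\neq 0,\pm 1,$ and follows by continuity at these three points. The path therefore stays on the graph of a single holomorphic solution of (12). Both its ends lie over $\phi=1,$ so $y(-1)=y(1).$

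The leading terms of $f$ and $h$ are $\frac{n-1}{2}z^n$ and $\frac{n^2}{2}z^{n-1},$ so $\deg P=n$ and $\deg Q=2n.$ To prove primitivity we compute
$$\frac{\gamma f'}{\rho}=\frac{n(n-1)}{2}z^4+(n-1)\lambda z^3-\Big((2n-3)k+\frac{n-1}{2}\Big)z^2+\dots,$$
$$\frac{\gamma h}{\rho}=\frac{n^2}{2}z^4+n\lambda z^3-\big(2k(n-1)+1\big)z^2+\dots.$$
Hence $\gamma((n-1)h-nf')/\rho$ has the leading term $\frac12(n-2)(n+2k-1)z^2.$ Thus $h=\frac{n}{n-1}f'+G'$ for a polynomial $G$ of degree exactly $n-2,$ and we may take
$$P=-\frac{2n-1}{n-1}f-G,\ \ \ \ Q=\frac{n}{2(n-1)}f^2+\int fG'\,\d z.$$
It follows that
$$Q-\frac{n(n-1)}{2(2n-1)^2}P^2=\int fG'\,\d z-\frac{n}{2n-1}fG-\frac{n(n-1)}{2(2n-1)^2}G^2.$$
The right-hand side has degree $2n-2,$ because $\frac{n-2}{2n-2}\neq\frac{n}{2n-1}.$ So if $P,Q\in\C[W],$ then $\deg W$ divides both $n$ and $2n-2.$ Since $n$ is odd, $\deg W=1.$ \qed

\subsection{Invariant algebraic curves.}
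In the rest of the paper $\lambda$ satisfies the additional assumption of Theorem 2. We show that {\it the only irreducible invariant algebraic curves of the field {\rm (10)} are the line $\ell=\{s=0\}$ and the conic $Z=\{\delta=0\}.$} We regard the $(\phi,s)$-plane as a part of $\P^2$ and begin by listing the singular points on $\ell$ and $Z.$

By (11), the finite singular points on $\ell$ are $O_0=(0,0)$ and $O_1=(1,0).$ The conic is parametrized by $(\phi,s)=(-z^2,2z),$ and on it $\dot z=2z\kappa(z).$ So the finite singular points on $Z$ are $O_0$ and the points $O_\pm$ corresponding to the roots $z_\pm$ of $\kappa.$

The numbers $z_\pm^2$ are not rational. This is clear for transcendental $\lambda.$ For rational $\lambda\neq 0,$ the rationality of $z_\pm^2$ would imply that of $z_\pm,$ and the discriminant $\lambda^2+2k(n-1)$ of $\kappa$ would be a square. In particular $z_+\neq z_-.$ Using $\kappa(z_\pm)=0$ to eliminate $\lambda,$ we find that the eigenvalues at $O_\pm$ are
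$$2z_\pm\kappa'(z_\pm)=(n-1)z_\pm^2+2k,\ \ \ \ 2(\phi-1+L)=2(nz_\pm^2+2k-1).$$
Their ratio is a non-constant fractional linear function of $z_\pm^2$ with rational coefficients, so it is not rational.

The curves $\ell$ and $Z$ have the same unique point at infinity, $O_\infty.$ In the chart $\sigma=s/\phi,$ $\zeta=1/\phi$ centered at this point they are given by $\sigma=0$ and $\sigma^2+4\zeta=0.$ After multiplication by $\zeta$ the field is polynomial in this chart, with the linear part $\dot\sigma=(n-1)\sigma,$ $\dot\zeta=-2\zeta.$ By (i), the only invariant branches at $O_\infty$ are $\ell$ and $Z.$

Suppose now that $\Gamma\neq\ell,Z$ is an irreducible invariant curve of degree $D.$ It meets $\ell$ and $Z$ only at singular points, and it avoids $O_\infty.$ By (i), its intersection numbers $i_\pm$ with $Z$ at $O_\pm$ are at most $1.$ Let $i_0$ be its intersection number with $Z$ at $O_0,$ and $i_1$ its intersection number with $\ell$ at $O_1.$

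Along any branch of $\Gamma$ at $O_0$ the quotient $\d\log s/\d\log\delta$ tends to $k,$ by (10). So the order of $s$ on such a branch is $k$ times the order of $\delta,$ and $\Gamma$ meets $\ell$ at $O_0$ with multiplicity $ki_0.$ The Bezout theorem gives
$$D=ki_0+i_1,\ \ \ \ 2D=i_0+i_++i_-,$$
whence $(2k-1)i_0+2i_1=i_++i_-\leq 2.$ Since $k\geq 2$ and $D\geq 1,$ this forces $i_0=0$ and $D=i_1=i_+=i_-=1.$

Thus $\Gamma$ is a line through $O_1,$ $O_+$ and $O_-.$ But the line through $O_+$ and $O_-$ is $(n-1)\phi-\lambda s+2k=0,$ and it does not contain $O_1.$ This contradiction proves the assertion.

\subsection{Proof of the second part of Theorem 2.}
The field (10) vanishes at the point
$$O_*:\ \ \ \phi=\frac{2k-1}{n},\ \ \ s=\frac{x}{n},\ \ \ {\rm where}\ \ x^2+2\lambda x=4m.$$
Indeed, at this point $L=2m/n,$ and both brackets in (10) are zero. The number $x$ is non-zero, and it is either transcendental or real. Hence $O_*$ lies neither on $\ell$ nor on $Z.$ The trace and the determinant of the linear part at $O_*$ are
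$$2\phi+L=\frac{n+2k-1}{n},$$
$$-\frac n2\,\delta s(\lambda+ns)=-\frac{(x^2+4n(2k-1))(x^2+4m)}{4n^2}.$$

The determinant is not rational. This is clear if $\lambda$ is transcendental. If $\lambda$ is rational, the two real conjugates $x=-\lambda\pm\sqrt{\lambda^2+4m}$ have different squares, and the determinant is a strictly monotone function of $x^2\geq 0.$ Since the trace is rational and non-zero, the eigenvalues at $O_*$ are non-zero and their ratio is not rational.

Let $O$ be a preimage of $O_*$ in the $(z,w)$-plane. The map $(z,w)\to(\phi,s)$ is finite, and it is a local isomorphism at $O.$ So the field (7) has the same eigenvalues at $O,$ and by 2.6 no invariant algebraic curve of (7) passes through $O.$

Assume that the equation is transversely projective. Since (9) is birational, the field (7) has a transverse projective structure outside some algebraic curve $\Sigma.$ Choose a ball $U$ around $O$ which contains no other zero of the field and meets no invariant component of $\Sigma.$

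The structure extends to $U\setminus\{O\}.$ Indeed, the local trajectory through any point of $U\setminus\{O\}$ contains a point outside $\Sigma.$ A distinguished first integral near the latter point extends along trajectories to a submersion defined on a thin flow box around the whole local trajectory. The complement of $\Sigma$ in this box is connected. By analytic continuation the extension therefore differs from every distinguished integral there by a M\"obius transformation.

Since $U\setminus\{O\}$ is simply connected, a distinguished integral continues to a non-constant meromorphic first integral on $U\setminus\{O\}.$ By Levi's extension theorem it is meromorphic on $U.$ This contradicts (ii), so the equation is not transversely projective.

Finally, Singer's theorem \cite{s} states that if $\omega=0$ has a Liouvillian first integral, then $\d\omega=\eta\wedge\omega$ for some closed rational $1$-form $\eta.$ In that case the local primitives of the closed forms $e^{-\int\eta}\omega$ would be submersions outside an algebraic curve, related by affine maps. The equation would then be transversely projective. Hence it has no Liouvillian first integral. \qed

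\end{document}
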